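\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\addvspace{0.1cm}\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\ka{\kappa}
\def\ga{\gamma}
\def\si{\sigma}
\def\Si{\Sigma}
\def\Vol{{\rm Vol}}
\def\dv{{\rm div}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Hypersurfaces with only one residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integral of $|x-y|^z$ over a neighbourhood of a point $x$ in a hypersurface of $\RR^{n+1}$ extends meromorphically in $z$. If small extrinsic balls have Euclidean volume, only the first residue survives. Kowalski and Preiss conjectured in 1987 that if a measure gives the $n$-dimensional Euclidean volume to every ball of radius at most $1$ centered on its support, then each component of the support lies in a quadric.

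We prove the conjecture for $n=3$, the first open case. In every dimension we prove it for components of nonnegative sectional curvature. We also show, with no curvature assumption, that the singular set is a smooth manifold near which the support is a union of exact light cones.

Finally we show that the corresponding statement for hypersurfaces which need not be closed is false for every $n\ge8$. A counterexample is the quartic $|x_3|=|x_1|+|x_2|$ in $\RR^3\times\RR^3\times\RR^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a smooth hypersurface of $\RR^{n+1}$, $x$ a point of $M$, and $\delta>0$ small. The integral
\begin{equation}\label{B}
B_{M,x}(z)=\int_{M\cap B_\delta(x)}|x-y|^z\,dv(y)
\end{equation}
converges for ${\rm Re}\,z>-n$ and continues to a meromorphic function, with at most simple poles at $z=-n,-n-2,\dots$ (\cite{B,FV,OS}). Its residues are the {\em local residues} of O'Hara \cite{O}. They are polynomials in the second fundamental form and its derivatives, and they are the Taylor coefficients of the rate of growth of the volume of $M\cap B_r(x)$. The first one is a universal constant. We are concerned with hypersurfaces for which it is the only one.

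Such hypersurfaces arise in geometric measure theory. A nonzero Radon measure $\mu$ on $\RR^{n+1}$ with support $\Si$ is {\em locally uniform} if
\begin{equation}\label{LU}
\mu(B_r(x))=\omega_nr^n\qquad(x\in\Si,\ 0<r\le1),
\end{equation}
where $\omega_n$ is the volume of the unit $n$-ball. It is {\em uniform} if this holds for all $r>0$. Uniform measures are the tangent objects in Preiss's rectifiability theorem \cite{P}. Kowalski and Preiss \cite{KoP} proved that a uniform measure is carried by a hyperplane or by a copy of $C\times\RR^{n-3}$, where
\[
C=\{v\in\RR^4\,:\,v_4^2=v_1^2+v_2^2+v_3^2\}
\]
is the light cone. Their proof lets $r$ tend to infinity, so it does not apply to \eqref{LU}, which is also satisfied by cylinders $S^2\times\RR^{n-2}$ of radius at least $1/2$. They conjectured that every connected component of the support of a locally uniform measure lies in a quadric (Conjecture \ref{conj}).

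To our knowledge this has been verified only for $n\le2$, where one curvature identity suffices. Regularity of the support outside a closed null set was obtained by David, Kenig and Toro \cite{DKT} and by Preiss, Tolsa and Toro \cite{PTT}. For $n=3$, Lewis \cite{Le} showed that near a singular point the support is a $C^{1,\beta}$ image of $C$. The closest work is that of Engelstein and Guill\'en-Mola \cite{EG}, who restate the conjecture and support it by showing that a component which is flat at one point is a plane.

\medskip
In this paper we approach the conjecture through the residues at $z=-n-2$ and $z=-n-4$. It was observed in \cite{O} that the fourth derivatives of a graph function enter the latter only through the Laplacians of the scalar curvature and of the squared mean curvature. We turn this to account as follows. If both residues vanish, the mean curvature $H$ satisfies two independent second order equations (Proposition \ref{prop_two}). On a hypersurface of nonnegative curvature, one of them makes $H$ a supersolution of an elliptic equation, and the other makes a power of $H$ a subsolution. This yields a Liouville theorem (Theorem \ref{thm_Liouville}).

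Next we study singular points. We show that the singular set is a smooth manifold of dimension $n-3$, and that near it the support meets each normal space in an exact light cone (Theorem \ref{thm_ruled}).

Together these results show that a component of nonnegative sectional curvature is a hyperplane, a cylinder $S^2\times\RR^{n-2}$, or a copy of $C\times\RR^{n-3}$ (Theorem \ref{thm_main}). When $n=3$ the curvature condition follows from the vanishing of the residue at $-n-2$. Hence the conjecture of Kowalski and Preiss holds in $\RR^4$ (Corollary \ref{cor_3}).

The problem also has a purely differential geometric form, for the class of hypersurfaces from which \cite{KoP} starts. Must a connected smooth hypersurface, not necessarily closed, lie in a quadric if its small extrinsic balls have Euclidean volume? We show that the answer is no for every $n\ge8$ (Theorem \ref{thm_quartic} and Corollary \ref{cor_quartic}). The construction combines the mean value property of a harmonic cubic with Archimedes' theorem on spherical caps, whose role in this subject was emphasized by Nimer \cite{N}.

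We do not settle Conjecture \ref{conj} for $n\ge4$ without the curvature assumption. Our example is not closed, so it does not contradict the conjecture. It does show that for $n\ge8$ no proof can work with \eqref{LU} in a bounded region only.

\medskip
Throughout, $h$ is the second fundamental form, also regarded as an endomorphism, and $\ka_1,\dots,\ka_n$ are the principal curvatures. We put $p_k=\sum_i\ka_i^k$ and $H=p_1$. The volume of the unit $(n-1)$-sphere is $o_{n-1}=n\omega_n$.

\section{Preliminaries}

\subsection{Local residues}

Let $M$ be a smooth embedded hypersurface, and put $\psi_x(t)=\Vol(M\cap B_t(x))$. For small $t$ one has $\psi_x'(t)=t^{n-1}\varphi_x(t)$ with $\varphi_x$ smooth and even (\cite{OS}, \cite[Section 2.2]{O}). Hence $B_{M,x}(z)=\int_0^\delta t^{z+n-1}\varphi_x(t)\,dt$. If $R_j(x)$ denotes the residue at $z=-n-2j$, then
\begin{equation}\label{taylor}
\psi_x'(t)\sim t^{n-1}\sum_{j\ge0}R_j(x)\,t^{2j},\qquad R_0=o_{n-1}.
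\end{equation}

\begin{definition}\rm
We say that $M$ has {\em Euclidean small balls} if for each $x\in M$ we have $\psi_x(t)=\omega_nt^n$ for all sufficiently small $t$.
\end{definition}

In this case $B_{M,x}(z)=o_{n-1}\delta^{z+n}/(z+n)$, and $R_j\equiv0$ for all $j\ge1$.

\subsection{Uniform measures}

\begin{conjecture}\label{conj}{\rm (Kowalski and Preiss \cite{KoP}; see \cite[Conjecture 1]{EG})}
Each connected component of the support of a locally uniform measure on $\RR^{n+1}$ is contained in the zero set of a quadratic polynomial.
\end{conjecture}

We use the global classification as a tool.

\begin{theorem}\label{thm_KP}{\rm (\cite{KoP})}
A uniform measure on $\RR^{n+1}$ is the $n$-dimensional Hausdorff measure on a hyperplane or, if $n\ge3$, on a set congruent to $C\times\RR^{n-3}$.
\end{theorem}

We also use the following standard compactness property (cf. \cite{P,DL}). Let $\mu$ be locally uniform, let $r_k\to0$, and let $a_k$ be points with ${\rm dist}(a_k,\Si)=O(r_k)$. Then a subsequence of the measures $E\mapsto r_k^{-n}\mu(a_k+r_kE)$ converges weakly to a uniform measure, and the supports converge locally in the Hausdorff distance. We call such a limit a {\em blow-up}.

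\subsection{Elliptic estimates}

\begin{theorem}\label{thm_Moser}{\rm (Moser's inequalities; see \cite{SC})}
Let $M$ be a complete $n$-manifold of nonnegative Ricci curvature, and let $A$ be a field of symmetric endomorphisms with $\Lambda^{-1}\le A\le\Lambda$. Write $\|u\|_{q,R}$ for the $L^q$ mean of $u$ over a geodesic ball $D_R$ of radius $R$.
\begin{enumerate}
\item There are $q,K>0$, depending only on $n$ and $\Lambda$, such that $\|u\|_{q,R}\le K\inf_{D_R}u$ whenever $u\ge0$ and $\dv(A\nabla u)\le0$ on $M$.
\item For every $q>0$ there is $K=K(n,\Lambda,q)$ such that $\sup_{D_{R/2}}u\le K\|u\|_{q,R}$ whenever $u\ge0$ and $\dv(A\nabla u)\ge0$ on $M$.
\end{enumerate}
\end{theorem}

\section{Residues of hypersurfaces}

\subsection{Formulae for the residues}

The first formula below is due to Kowalski and Preiss \cite{KoP} and to Karp and Pinsky \cite{KaP}. The second was computed in graph coordinates for $n=2$ in \cite{FV} and for $n=4$ in \cite{O}. We need it in invariant form for all $n$.

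\begin{lemma}\label{lem_res}
For a smooth hypersurface of $\RR^{n+1}$,
\begin{align*}
\frac{8n}{o_{n-1}}R_1={}&2p_2-H^2,\\
\frac{128\,n(n+2)}{o_{n-1}}R_2={}&H^4-4H^2p_2-20p_2^2+16Hp_3+16p_4\\
&+\frac{64}3|\nabla h|^2+32\ip{h}{\nabla^2H}-8H\Delta H .
\end{align*}
\end{lemma}

\begin{proof}
Let $x=0$, and write $M$ locally as the graph of $f$ over $T_0M$, with $f_{ij}(0)=\ka_i\delta_{ij}$. Put
\[
Z(\si)=(2\pi\si^2)^{-n/2}\int_{M\cap B_\delta(0)}e^{-|y|^2/2\si^2}\,dv(y).
\]
By \eqref{taylor},
\[
Z(\si)=1+\frac{nR_1}{o_{n-1}}\si^2+\frac{n(n+2)R_2}{o_{n-1}}\si^4+O(\si^6).
\]
Let $\EE$ denote the mean with respect to the centered Gaussian measure of covariance $\si^2I$ on $T_0M$, and cut $f$ off away from $0$. Expanding $(1+|\nabla f|^2)^{1/2}e^{-f^2/2\si^2}$ gives
\[
Z(\si)=1+\EE\Bigl[\frac{|\nabla f|^2}2-\frac{f^2}{2\si^2}\Bigr]
+\EE\Bigl[-\frac{|\nabla f|^4}8-\frac{f^2|\nabla f|^2}{4\si^2}+\frac{f^4}{8\si^4}\Bigr]+O(\si^6).
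\]

(i) By Taylor's formula and Wick's rule, the first mean equals
\[
\frac{\si^2}8(2p_2-H^2)+\si^4\Bigl(\frac16\sum_{i,j,k}f_{ijk}^2+\frac14\sum_{i,j}\ka_if_{iijj}-\frac H{16}\sum_{i,j}f_{iijj}\Bigr)+O(\si^6).
\]

(ii) In the second mean only the quadratic part of $f$ matters. For a standard Gaussian vector $u$, put $a=\sum\ka_iu_i^2$ and $b=\sum\ka_i^2u_i^2$. The expectations of $b^2$, $a^2b$ and $a^4$ are respectively
\begin{gather*}
p_2^2+2p_4,\qquad H^2p_2+2p_2^2+4Hp_3+8p_4,\\
H^4+12H^2p_2+12p_2^2+32Hp_3+48p_4 .
\end{gather*}
Up to $O(\si^6)$, the second mean is $\si^4/128$ times the expectation of $-16b^2-8a^2b+a^4$. This is
\[
\frac{\si^4}{128}\bigl(H^4+4H^2p_2-20p_2^2-48p_4\bigr).
\]

(iii) Differentiating $H=\dv\bigl(\nabla f/\sqrt{1+|\nabla f|^2}\,\bigr)$ twice gives
\[
\sum_jf_{iijj}=(\nabla^2H)_{ii}+H\ka_i^2+2\ka_i^3
\]
at the origin, and $\nabla_kh_{ij}=f_{ijk}$ there. Substituting these in (i) and adding (ii) completes the proof.
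\end{proof}

\subsection{Two equations for the mean curvature}

\begin{proposition}\label{prop_two}
Suppose $R_1\equiv R_2\equiv0$ on $M$. Then $2|h|^2=H^2$, and
\begin{align}
H\Delta H-\ip{h}{\nabla^2H}&=\frac53|\nabla h|^2-\frac32|\nabla H|^2+\sum_i\ka_i\Bigl(\ka_i-\frac H2\Bigr)^2(H-\ka_i),\label{sub}\\
H\Delta H+4\ip{h}{\nabla^2H}&=-4|\nabla H|^2-2\sum_i\ka_i\Bigl(\ka_i-\frac H2\Bigr)^2(3\ka_i+2H).\label{super}
\end{align}
Moreover, $M$ is real analytic where $H\ne0$.
\end{proposition}

\begin{proof}
Since $p_2=H^2/2$, the equation $R_2=0$ reads
\begin{equation}\label{E1}
H\Delta H-4\ip{h}{\nabla^2H}=\frac83|\nabla h|^2+2Hp_3+2p_4-\frac34H^4 .
\end{equation}
Simons' identity \cite{Si} is $\frac12\Delta p_2=|\nabla h|^2+\ip{h}{\nabla^2H}+Hp_3-p_2^2$. It gives
\begin{equation}\label{E2}
H\Delta H-2\ip{h}{\nabla^2H}=2|\nabla h|^2-|\nabla H|^2+2Hp_3-\frac12H^4 .
\end{equation}
Using $p_2=H^2/2$ again, we find
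\begin{align*}
\sum_i\ka_i(\ka_i-H/2)^2(H-\ka_i)&=2Hp_3-p_4-\tfrac38H^4,\\
\sum_i\ka_i(\ka_i-H/2)^2(3\ka_i+2H)&=3p_4-Hp_3-\tfrac18H^4 .
\end{align*}
Thus \eqref{sub} is $\frac32\times$\eqref{E2}${}-\frac12\times$\eqref{E1}, and \eqref{super} is $4\times$\eqref{E2}${}-3\times$\eqref{E1}.

The combination $2\times$\eqref{E2}${}-{}$\eqref{E1} expresses $H\Delta H$ through derivatives of a graph function of order at most three. Where $H\ne0$ this is an analytic elliptic equation of order four. Its smooth solutions are analytic by \cite{Mo}.
\end{proof}

The left-hand side of \eqref{sub} is the operator of Cheng and Yau \cite{CY} applied to $H$.

\subsection{Complete hypersurfaces of nonnegative curvature}

\begin{theorem}\label{thm_Liouville}
Let $M$ be a complete connected hypersurface of $\RR^{n+1}$ with nonnegative sectional curvature and nowhere vanishing mean curvature. If $R_1\equiv R_2\equiv0$, then $M$ is congruent to the product of a round $2$-sphere and $\RR^{n-2}$.
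\end{theorem}

\begin{proof}
Choose the unit normal $\nu$ so that $H>0$. Since $\ka_i\ka_j\ge0$ and $p_2=H^2/2$, we have $0\le\ka_i\le H/\sqrt2$. Put
\[
A_1=I-\frac hH,\qquad A_2=I+\frac{4h}H .
\]
Then $\frac14\le A_1\le1$ and $1\le A_2\le4$. The Codazzi equation gives $\dv\,h=\nabla H$. Hence by \eqref{sub} and \eqref{super},
\begin{align*}
H\,\dv(A_1\nabla H)&=H\Delta H-\ip{h}{\nabla^2H}-\ip{A_1\nabla H}{\nabla H}\ \ge\ -\frac52|\nabla H|^2,\\
H\,\dv(A_2\nabla H)&=H\Delta H+4\ip{h}{\nabla^2H}+4|\nabla H|^2-\frac4H\,h(\nabla H,\nabla H)\ \le\ 0 .
\end{align*}
Put $u=H-\inf_MH$. Then $\dv(A_2\nabla u)\le0$. Since $0\le u\le H$, we also have
\[
\dv(A_1\nabla u^{11})=11u^{9}\bigl(u\,\dv(A_1\nabla u)+10\ip{A_1\nabla u}{\nabla u}\bigr)\ge0 .
\]
Apply Theorem \ref{thm_Moser}\,(1) to $u$, and let $q$ be the exponent it provides. Then apply Theorem \ref{thm_Moser}\,(2) to $u^{11}$ with exponent $q/11$. We obtain
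\[
\sup_{D_{R/2}}u\le K'\|u\|_{q,R}\le K''\inf_{D_R}u
\]
with constants independent of $R$. Letting $R\to\infty$ gives $u\equiv0$.

So $H$ is constant. The remaining terms on the right of \eqref{sub} are nonnegative, so they vanish. Hence $\nabla h=0$, two principal curvatures equal $H/2$, and the others are zero. The kernel of $h$ is then a fixed subspace of $\RR^{n+1}$, and $x+(2/H)\nu(x)$ stays in a translate of it. Thus $M$ is an open subset of a cylinder, and by completeness it is the whole cylinder.
\end{proof}

\section{Locally uniform measures}

In this section $\mu$ is a locally uniform measure on $\RR^{n+1}$ with support $\Si$.

\subsection{A defining function}

Fix a smooth function $\eta$ on $[0,\infty)$ with $\eta''>0$ on $[0,1)$ and $\eta=0$ on $[1,\infty)$. Normalize it by $2\int_{\RR^n}\eta'(|y|^2)\,dy=-1$. Integration by parts then gives $4\int_{\RR^n}\eta''(|y|^2)|y|^2dy=n$. Put
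\[
G(x)=\int\eta(|x-y|^2)\,d\mu(y)-\int_{\RR^n}\eta(|y|^2)\,dy .
\]
This is a smooth function on $\RR^{n+1}$. By \eqref{LU}, a radial function supported in the unit ball about a point of $\Si$ has the same integral as in $\RR^n$. Hence $G=0$ on $\Si$, and for $x\in\Si$,
\begin{equation}\label{hess}
\begin{gathered}
\nabla^2G(x)=Q_x-I,\qquad {\rm tr}\,Q_x=n,\\
Q_x(v)=4\int\eta''(|x-y|^2)\ip{y-x}{v}^2d\mu(y).
\end{gathered}
\end{equation}
We write $q(v)=v_4^2-v_1^2-v_2^2-v_3^2$.

The trace argument in the next proof goes back to \cite{P,KoP}, and the propagation of flatness is the theme of \cite{EG}.

\begin{lemma}\label{lem_types}
Let $\Si_0$ be a component of $\Si$ that is not a hyperplane, and let $x\in\Si_0$.
\begin{enumerate}
\item If $\nabla G(x)\ne0$, then near $x$ the set $\Si$ equals the smooth hypersurface $\{G=0\}$, the measure $\mu$ is its volume, and $H(x)\ne0$.
\item If $\nabla G(x)=0$, then $n\ge3$ and $\nabla^2G(x)=\frac12q$ in suitable orthonormal coordinates. Every blow-up centered at $x$ has support $\{q=0\}=C\times\RR^{n-3}$.
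\end{enumerate}
\end{lemma}

We call $x$ {\em regular} in the first case and {\em singular} in the second.

\begin{proof}
(i) Suppose that in some open set $\Si$ is contained in a smooth hypersurface $N$. Since $\mu$ has density one at each point of $\Si$, it is there the volume of $N$ restricted to $\Si$. Moreover, $\Si$ is open in $N$. Otherwise a small geodesic ball in $N\setminus\Si$ would touch $\Si$, and the density at the point of contact would be at most $1/2$.

(ii) Suppose that $x\in\Si$ and that the quadratic form $\nabla^2G(x)$ vanishes on a hyperplane $T=\nu^\perp$. The trace of $Q_x$ on $T$ is then $n$, so $Q_x(\nu)=0$ by \eqref{hess}. Hence in the open unit ball about $x$ the set $\Si$ lies in $x+T$, and by (i) it fills the disc. As $G$ vanishes on this disc, the same argument applies at each of its points. By iteration, the component of $x$ is $x+T$.

(iii) Let $\nabla G(x)\ne0$. By (i), $\Si$ is near $x$ the smooth hypersurface $\{G=0\}$, and it has Euclidean small balls. If $H(x)=0$, then $h(x)=0$ because $R_1=0$. In that case $\nabla^2G(x)$ vanishes on $T_x\Si$, which is excluded by (ii).

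(iv) Let $\nabla G(x)=0$. The form $\nabla^2G(x)$ has trace $-1$, and it vanishes on the support of each blow-up centered at $x$. By (ii) this support is not a hyperplane. By Theorem \ref{thm_KP} it is congruent to $C\times\RR^{n-3}$. Its defining quadratic polynomial is irreducible, so $\nabla^2G(x)$ is a multiple of that polynomial. The trace determines the multiple.
\end{proof}

\subsection{Singular points}

\begin{theorem}\label{thm_ruled}
Near a singular point, the singular points form a smooth submanifold $S$ of dimension $n-3$. There is a smooth unit normal field $e$ along $S$ such that, in a neighbourhood of that point,
\begin{equation}\label{ruled}
\begin{gathered}
\Si=\{y+w\,:\,y\in S,\ w\in C_y\},\\
C_y=\{w\in N_yS\,:\,|w|^2=2\ip{w}{e(y)}^2\}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Let the singular point be $0$, and use the coordinates of Lemma \ref{lem_types}\,(2). By the Morse lemma with parameters, there is a local diffeomorphism $\Psi$ of $\RR^4\times\RR^{n-3}$ with $\Psi(0)=0$, $d\Psi(0)=I$ and
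\[
G(\Psi(v,t))=\tfrac14q(v)+g(t),
\]
where the $2$-jet of $g$ vanishes at $0$. When $n=3$ the variable $t$ is absent and $g=0$.

\smallskip
(i) We first show that $\Si=\{G=0\}$ near $0$.

Take $r$ small, so that $|g|$ is much smaller than $r^2$ on $|t|\le r$. The part of $\{G=0\}$ on which $r/2\le|v|\le r$ and $|t|\le r$ has two components. Both meet $\Si$, because the blow-ups at $0$ have support $C\times\RR^{n-3}$.

Every point of $\{G=0\}$ with $0<|v|\le r$ and $|t|\le r$ can be joined to one of these components within $\{G=0,\,v\ne0\}$, keeping $t$ fixed. On this set $\nabla G\ne0$, so $\Si$ is open and closed in it by part (i) of the previous proof. Hence all these points belong to $\Si$. The points of $\{G=0\}$ with $v=0$ are limits of such points.

\smallskip
(ii) Next we show that $g=0$ near $0$.

Suppose that $g(t_k)\ne0$ with $t_k\to0$, and put
\[
r_k=\max\{|g(t_k)|^{1/2},\,|\nabla g(t_k)|\}.
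\]
By (i), the point $\Psi(0,t_k)$ lies within $O(r_k)$ of $\Si$. Since $\nabla^2g(0)=0$, a blow-up with these centers and radii is supported in
\[
\{\tfrac14q(v)+\ip{\beta}{t}+\alpha=0\},\qquad \max\{|\alpha|^{1/2},|\beta|\}=1 .
\]
This is a smooth irreducible quadric. It contains neither a hyperplane nor a copy of $C\times\RR^{n-3}$, contrary to Theorem \ref{thm_KP}.

Thus the singular set near $0$ is the manifold $S=\Psi(\{v=0\})$. At $y\in S$ the kernel of $\nabla^2G(y)$ is $T_yS$. By Lemma \ref{lem_types}\,(2), the null cone of $\nabla^2G(y)$ in $N_yS$ has the form $C_y$ of \eqref{ruled}, where $e(y)$ is a smoothly varying unit eigenvector for the positive eigenvalue.

Choose local coordinates $t$ on $S$ and an orthonormal normal frame whose last vector is $e$. For a unit normal vector $\omega\perp e$ put
\begin{equation}\label{gamma}
\ga=\frac{e+\omega}{\sqrt2},\qquad\bar\ga=\frac{e-\omega}{\sqrt2}.
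\end{equation}
The frame identifies the set of such $\omega$ with $S^2$. Applying the Morse lemma in each normal space, we parametrize $\Si$ near $0$ by a smooth map
\[
Y(t,\rho,\omega)=y(t)+\rho\ga+O(\rho^2)\ \in\ y(t)+N_{y(t)}S,
\]
where $\rho$ takes both signs. On $\{\rho\ne0\}$ it is a diffeomorphism onto the regular part.

\smallskip
(iii) Let $x=y_0+w$ be a regular point, with $y_0\in S$ and $w\in N_{y_0}S$. We find the critical points of $D=|Y-x|^2$ when $x$ is close to $0$.

Dilate about $y_0$ by the factor $|w|^{-1}$, and rescale $t$ and $\rho$ accordingly. As $x\to0$, the map $Y$ converges smoothly on compact sets to $t+\rho\ga$. Hence, after replacing $\rho$ by $-\rho$ if necessary, $D$ is smoothly close to
\[
D_0=1+|t|^2+\rho^2-\rho\,(1+\ip{\omega}{\omega_0})
\]
for some $\omega_0\in S^2$. We work in the region $|t|,|\rho|\le4$, whose image contains $\Si\cap B_2(x)$.

Since $D$ is independent of $\omega$ when $\rho=0$, the left-hand sides of
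\begin{equation}\label{system}
\nabla_tD=0,\qquad\partial_\rho D=0,\qquad\rho^{-1}\nabla_\omega D=0
\end{equation}
are smooth, and they are $C^1$-close to those for $D_0$. For $D_0$ the system has exactly two solutions, $(0,1,\omega_0)$ and $(0,0,-\omega_0)$, and both are nondegenerate. So \eqref{system} has exactly two solutions, both nondegenerate. One corresponds to $x$ itself. Call the other $(t^*,\rho^*,\omega^*)$, and let $D^*$ be the value of $D$ there. It is close to $1$.

\smallskip
(iv) We claim that $\rho^*=0$.

Suppose not. Then $Y(t^*,\rho^*,\omega^*)$ is a regular point of $\Si$ and a nondegenerate critical point of $D$. The function $D(\cdot,\cdot,\omega^*)$ is strictly convex, with its minimum at $(t^*,\rho^*)$. It takes the value $1$ at the parameters of $y_0$, where $\rho=0$. Hence $D^*<1$. On $S$ we have $D\ge1$.

Therefore, for a cutoff function $\chi$ supported close to $D^*$ with $\chi(D^*)=1$, the support of $\chi(D)$ lies in the regular part and contains just one critical point. By stationary phase,
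\[
\Bigl|\int\chi(D)\,e^{i\lambda D}\,d\mu\Bigr|\sim c\,\lambda^{-n/2}\qquad(\lambda\to\infty)
\]
with $c\ne0$, where $\mu$ now denotes the rescaled measure. By \eqref{LU} the same integral equals
\[
\frac{o_{n-1}}2\int\chi(s)\,e^{i\lambda s}s^{n/2-1}ds,
\]
which decreases faster than any power of $\lambda$. This contradiction proves the claim.

\smallskip
(v) At $\rho=0$ the first equation of \eqref{system} says that $y(t^*)=y_0$. The other two say that $\ip{w}{\ga}$ and its gradient in $\omega$ vanish at $\omega^*$. Thus $w$ is a multiple of $e-\omega^*$, and so $w\in C_{y_0}$.

This proves that $\Si$ is contained in the right-hand side of \eqref{ruled}. In each normal space, $Y$ then maps each nappe $\{\pm\rho>0\}$ onto a subset of a nappe of $C_y$ that is open and closed near the vertex. Hence equality holds.
\end{proof}

\begin{corollary}\label{cor_product}
Suppose the regular points near a singular point have nonnegative sectional curvature. Then $\Si$ coincides near that point with a set congruent to $C\times\RR^{n-3}$.
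\end{corollary}

\begin{proof}
By Theorem \ref{thm_ruled} we may take $Y=y+\rho\ga$. If $n=3$ there is nothing more to prove, so let $n\ge4$.

The form $h$ is semidefinite, and $h(\ga,\ga)=0$ because the rulings are straight. Hence $h(\ga,\cdot)=0$, and the normal is constant along each half of a ruling. Letting $\rho\to0$, we see that the normal is $\bar\ga$ of \eqref{gamma}.

Let $y(s)$ be a curve in $S$, and let $\omega(s)\perp e$ be a unit normal field along it. Then
\[
0=\ip{\partial_sY}{\bar\ga}=-\rho\ip{e'}{\omega}.
\]
Since $\omega$ is arbitrary, $e'$ is tangent to $S$.

With respect to $\bar\ga$ we have $h(\partial_sY,\partial_sY)=\ip{y''}{\bar\ga}+O(\rho)$. On the other hand, if $y$ is fixed and $\omega$ moves along a great circle with unit speed, the corresponding value of $h$ is $\rho/2$. Semidefiniteness for both signs of $\rho$ forces $\ip{y''}{\bar\ga}=0$.

The vectors $\bar\ga$ span $N_yS$, so $S$ is an open subset of an affine subspace. Then $e'$ is also normal to $S$, and so $e$ is constant.
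\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm_main}
Let $\Si_0$ be a connected component of the support of a locally uniform measure on $\RR^{n+1}$. Suppose that $\Si_0$ has nonnegative sectional curvature at its smooth points. Then $\Si_0$ is congruent to one of the following:
\begin{enumerate}
\item a hyperplane;
\item the product of a round $2$-sphere and $\RR^{n-2}$;
\item the cone $C\times\RR^{n-3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\Si_0$ is not a hyperplane.

(i) Suppose $\Si_0$ has no singular point. By Lemma \ref{lem_types} it is a smooth hypersurface with Euclidean small balls and $H\ne0$. It is closed in $\RR^{n+1}$, hence complete. Theorem \ref{thm_Liouville} gives case 2.

(ii) Suppose $\Si_0$ has a singular point. By Corollary \ref{cor_product}, $\Si$ coincides near this point with a copy $\mathcal C$ of $C\times\RR^{n-3}$. Let $U$ be the set of points of $\mathcal C$ near which $\Si$ and $\mathcal C$ coincide. It is nonempty and open in $\mathcal C$. We show that $U\cap\Si_0$, which is also open in $\mathcal C$, is closed. Let $x$ be a point of its closure.

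If $x$ is regular, then $\Si$ is near $x$ a connected analytic hypersurface by Proposition \ref{prop_two}. The defining polynomial of $\mathcal C$ vanishes on an open piece of it, hence on all of it. A smooth hypersurface contained in $\mathcal C$ is an open subset of the smooth part of $\mathcal C$. Thus $x\in U$.

If $x$ is singular, then $\Si$ coincides near $x$ with another copy $\mathcal C'$ of the cone. The irreducible quadrics $\mathcal C$ and $\mathcal C'$ share an open piece, so they are equal. Again $x\in U$.

Since $\mathcal C$ is connected, $U=\mathcal C$. Thus $\mathcal C$ is open and closed in $\Si$, and $\Si_0=\mathcal C$.
\end{proof}

\begin{corollary}\label{cor_3}
Conjecture \ref{conj} holds for $n=3$. Each component of the support of a locally uniform measure on $\RR^4$ is congruent to a hyperplane, to the product of a round $2$-sphere and a line, or to the light cone $C$.
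\end{corollary}

\begin{proof}
When $n=3$, the equation $R_1=0$, that is $2p_2=H^2$, is equivalent to
\[
4\ka_1\ka_2=(\ka_1+\ka_2-\ka_3)^2 .
\]
It is symmetric in the three curvatures, so $\ka_i\ka_j\ge0$ for all $i\ne j$. Hence Theorem \ref{thm_main} applies.
\end{proof}

\section{Hypersurfaces that are not closed}

\subsection{A quartic with only one residue}

\begin{theorem}\label{thm_quartic}
The set
\[
M=\{(x_1,x_2,x_3)\in(\RR^3\setminus\{0\})^3\,:\,|x_3|=|x_1|+|x_2|\}
\]
is a connected real analytic hypersurface of $\RR^9$. For every $x\in M$,
\[
\Vol(M\cap B_r(x))=\omega_8r^8\qquad\bigl(0<r\le\tfrac12\min\{|x_1|,|x_2|\}\bigr).
\]
No nonzero polynomial of degree at most $3$ vanishes on a nonempty open subset of $M$.
\end{theorem}

\begin{proof}
Let $P=\{t\in\RR^3:t_3=t_1+t_2\}$. The map $(t,\theta_1,\theta_2,\theta_3)\mapsto(t_1\theta_1,t_2\theta_2,t_3\theta_3)$ is an analytic diffeomorphism from $(P\cap\RR_{>0}^3)\times(S^2)^3$ onto $M$. The induced metric is $dt^2|_P+\sum t_i^2\,d\theta_i^2$.

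\smallskip
(i) Put $a_i=|x_i|$. For $y=(t_1\theta_1,t_2\theta_2,t_3\theta_3)$ we have
\[
|x-y|^2=|t-a|^2+s_1+s_2+s_3,\qquad s_i=2a_it_i\bigl(1-\ip{\theta_i}{x_i/a_i}\bigr).
\]
By Archimedes' theorem, $s_i$ pushes the area of the sphere of radius $t_i$ forward to the measure $\pi(t_i/a_i)\,ds_i$ on $[0,4a_it_i]$.

If $|t-a|\le r\le a_i/2$, then $t_i>0$ and $4a_it_i\ge r^2$. So the $s_i$ range over the whole simplex $s_i\ge0$, $\sum s_i\le r^2-|t-a|^2$. Hence
\begin{equation}\label{reduction}
\Vol(M\cap B_r(x))=\frac{\pi^3}6\int_{P\cap B_r(a)}\frac{t_1t_2t_3}{a_1a_2a_3}\,\bigl(r^2-|t-a|^2\bigr)^3dt .
\end{equation}

\smallskip
(ii) The cubic $t_1t_2t_3$ is harmonic on $\RR^3$. Its second derivative along the unit normal $(1,1,-1)/\sqrt3$ of $P$ is $\frac23(t_3-t_1-t_2)$, which vanishes on $P$. So its restriction to $P$ is harmonic.

By the mean value property, the quotient in \eqref{reduction} can be replaced by $1$. The volume is therefore
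\[
\frac{\pi^3}6\cdot\frac{\pi r^8}4=\frac{\pi^4}{24}\,r^8=\omega_8r^8 .
\]

\smallskip
(iii) A polynomial that vanishes on a nonempty open subset of $M$ vanishes on all of $M$, by analyticity. For any $\theta_1,\theta_2,\theta_3$, the intersection of $M$ with $\RR\theta_1\oplus\RR\theta_2\oplus\RR\theta_3$ contains open pieces of the four planes $t_3=\pm t_1\pm t_2$. So a polynomial of degree at most $3$ that vanishes on $M$ vanishes on all these subspaces. They cover $\RR^9$.
\end{proof}

The hypersurface $M$ lies in the zero set of Heron's quartic
\[
\sum_i|x_i|^4-2\sum_{i<j}|x_i|^2|x_j|^2 .
\]

\begin{corollary}\label{cor_quartic}
Let $n\ge8$.
\begin{enumerate}
\item There is a connected analytic hypersurface of $\RR^{n+1}$ with Euclidean small balls, no open piece of which lies in a quadric.
\item For every $R>0$ there is a Radon measure on $\RR^{n+1}$ which satisfies \eqref{LU} at all points of its support in $B_R(0)$, and whose support near $0$ is a smooth hypersurface not contained in any quadric.
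\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $M\times\RR^{n-8}$. By Fubini's theorem, a small ball has volume
\[
\int_{|u|\le r}\omega_8(r^2-|u|^2)^4du=\omega_nr^n,\qquad u\in\RR^{n-8}.
\]
If a quadratic polynomial vanishes on an open piece of the product, it vanishes on the whole product. By Theorem \ref{thm_quartic} it then vanishes on each slice $\RR^9\times\{u\}$, so it is zero.

(2) Take the volume measure of the same hypersurface, and move to the origin a point of it with $|x_1|,|x_2|\ge R+2$.
\end{proof}

\subsection{Remarks on the hypotheses}

\begin{remark}\rm
Up to orientation, the principal curvatures of $M$ are
\[
\frac1{\sqrt3\,|x_1|},\qquad\frac1{\sqrt3\,|x_2|},\qquad-\frac1{\sqrt3\,|x_3|},\qquad0,
\]
each with multiplicity two. Thus the vanishing of all the higher residues does not force nonnegative curvature in general, as it does for $n=3$.
\end{remark}

\begin{remark}\rm
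At a point of the closure of $M$ with $x_1=0$ and $x_2\ne0$, the density of the volume is $2/3$. For the whole zero set of Heron's quartic it is $4/3$. So neither set carries a locally uniform measure.

Conjecture \ref{conj} remains open for $n\ge4$ when the sectional curvature is negative somewhere. We also do not know the least $n$ for which Corollary \ref{cor_quartic} holds.
\end{remark}

\end{document}
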